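\documentclass[10pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title[A direct proof of the non commutative Marcinkiewicz theorem]{A direct proof of the Marcinkiewicz theorem for non commutative maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Marcinkiewicz interpolation theorem for positive non commutative maximal operators, including the existence of a maximal function that does not depend on the exponent. The weak type inequality is applied at each dyadic level to a suitable function of the given operator, and the resulting chain of projections is the spectral resolution of a maximal function. The argument also lowers the exponent in the interpolation constant from $2$ to $1+1/p$, which is optimal.

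\smallskip
\noindent\textbf{Keywords.} non commutative integration, maximal inequalities, weak type inequalities, interpolation.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} 46L51, 46B70, 46L52.
\end{abstract}

\maketitle

\section{Introduction}

A classical maximal function $\sup_n|f_n|$ is determined by its level sets, and this is all that Marcinkiewicz's argument needs in order to pass from weak type to strong type. For operators there is usually no supremum, and the two kinds of estimates concern different objects. A weak type inequality, as in the works of Cuculescu \cite{Cuc} and Yeadon \cite{Yea}, produces large projections on which a sequence is small. A strong type inequality, in the sense of Pisier \cite{P} and Junge \cite{J}, asks for one operator that dominates the whole sequence.

That the first kind still implies the second for positive maps was discovered by Junge and Xu \cite{JX}. They used duality and real interpolation, and assumed strong type at the upper endpoint. After work of Bekjan, Chen and Os\c{e}kowski \cite{BCO}, Dirksen \cite{D} obtained the result with weak type at both endpoints. Cadilhac and Ricard \cite{CR} then found a simpler proof, and showed that the dominating operator can be chosen independently of the exponent. The purpose of this note is to prove their theorem by a more direct route.

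Here are the definitions. Throughout, $\M$ and $\N$ are von Neumann algebras with normal semifinite faithful traces, both denoted by $\tau$. For a sequence $(x_n)_{n\geq0}$ in $L_p(\N)$, one sets
$$\|(x_n)\|_{L_p(\N;\ell_\infty)}=\inf\|a\|_{2p}\|b\|_{2p},$$
the infimum being over all factorizations $x_n=au_nb$ with contractions $u_n\in\N$. If the $x_n$ are positive, this is the infimum of $\|z\|_p$ over the $z$ such that $x_n\leq z$ for all $n$, see \cite{J,JX}.

\begin{defi}
A sequence $S=(S_n)_{n\geq0}$ of maps from $L_p(\M)$ to $L_0(\N)$ has \emph{strong type $(p,p)$} with constant $C$ if $\|(S_n(x))\|_{L_p(\N;\ell_\infty)}\leq C\|x\|_p$ for all $x$. It has \emph{weak type $(p,p)$} with constant $C$ if, given $x\in L_p(\M)$ and $\lambda>0$, some projection $e\in\N$ satisfies
\begin{equation}\label{weak}
\tau(1-e)\leq\big(C\|x\|_p/\lambda\big)^p\qquad\text{and}\qquad\sup_n\|eS_n(x)e\|\leq\lambda.
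\end{equation}
For $p=\infty$, both notions mean that $\sup_n\|S_n(x)\|\leq C\|x\|$.
\end{defi}

The letter $C$ will now stand for universal constants. The following is \cite[Theorem 3.3]{CR}; we quote that paper with the numbering of its arXiv version.

\begin{thm}[Junge--Xu, Dirksen, Cadilhac--Ricard]\label{known}
Let $1\leq p_0<p_1\leq\infty$. Suppose that the positive linear maps $S_n:L_{p_0}(\M)+L_{p_1}(\M)\to L_0(\N)$ form a sequence $S$ of weak type $(p_i,p_i)$ with constant $C_i$, for $i=0,1$. For $p\in(p_0,p_1)$, define $\theta$ and $\alpha$ by
$$\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad\alpha=\Big(\frac1{p_0}-\frac1p\Big)^{-1}+\Big(\frac1p-\frac1{p_1}\Big)^{-1}.$$
Then $S$ has strong type $(p,p)$ with constant at most $CC_0^{1-\theta}C_1^\theta\alpha^2$. Furthermore, for each $x\in L_{p_0}(\M)\cap L_{p_1}(\M)$ one can write $S_n(x)=au_na$, with $a\in(L_1+L_\infty)(\N)^+$ and contractions $u_n\in\N$, in such a way that
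$$\forall p\in(p_0,p_1),\qquad\|a\|_{2p}^2\leq CC_0^{1-\theta}C_1^\theta(\alpha\ln\alpha)^2\|x\|_p.$$
\end{thm}

The proofs in \cite{D,CR} rest on the inequality $b\leq\sum_kd_kq_kbq_k$, valid for a positive operator $b$, a partition of unity $(q_k)$ and positive numbers with $\sum_k1/d_k\leq1$. The weights $d_k$ must grow away from some central level. A projection has a natural central level, but a general $x\geq0$ does not. So these proofs expand $x$ as a series of projections, build a separate partition and a separate majorant for each term, and add up the majorants. The sum is then estimated through Hardy--Littlewood majorization and Calder\'on or dilation operators.

Our observation is that the weights can be put \emph{inside} the maps $S_n$, where they may depend on $x$. If $x=\sum_jx_j$, with $x_j$ the spectral piece of size $2^j$, then formally
$$S_n(x)\leq\sum_kq_k\,S_n\Big(\sum_jd_{j-k}x_j\Big)\,q_k.$$
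Each piece has its own centre, yet all pieces share one partition. It remains to choose the partition so that the $k$-th term is at most $2^{k+1}q_k$, and this is what weak type provides. The maximal function is then $\sum_k2^{k+1}q_k$, and its norm is computed as in the classical Marcinkiewicz proof. There is no preliminary case of projections, no sum of non commuting majorants, and no use of singular values, majorization, dilations or duality.

Several ingredients come from earlier work. Making the weak type projections monotone by taking infima is a standard device, used in \cite{JX,D,CR}. The dyadic rounding of $x$ is as in \cite{D}. The inequality with scalar weights is \cite[Lemma 3.1]{CR}, and the weights $|m|\ln^2|m|$ are also taken from \cite{CR}. Everything we need from these papers is reproved below.

Section \ref{sec:prelim} fixes a normalization and combines the two weak type hypotheses. Section \ref{sec:int} contains the proof, which gives Theorem \ref{known} with $\alpha^{1+1/p}$ in place of $\alpha^2$. For projections, an improvement of this kind was noticed by Gonz\'alez-P\'erez, Parcet and P\'erez Garc\'ia \cite{GPP}. We end with an example, not needed for the proof, showing that the new exponent is optimal.

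\section{Preliminaries}\label{sec:prelim}

\subsection{Non commutative integration}

We use three standard facts about the algebra $L_0(\N)$ of $\tau$-measurable operators, for which \cite{DPS} is a general reference.
\begin{itemize}
\item Sums and products are continuous for convergence in measure, and $L_0(\N)^+$ is closed.
\item For projections $e_l$, we have $\tau(1-\bigwedge_le_l)\leq\sum_l\tau(1-e_l)$.
\item If $0\leq b\leq z$ in $L_0(\N)$, then $b=z^{1/2}vz^{1/2}$ for some $v\in\N$ with $0\leq v\leq1$.
\end{itemize}

\subsection{The weak type hypotheses}\label{sec:norm}

Let $S$ be as in Theorem \ref{known}. Multiply $S$ by $\kappa>0$ and the trace of $\N$ by $c>0$. Then $C_i$ is multiplied by $\kappa c^{1/p_i}$, and both $C_0^{1-\theta}C_1^\theta$ and the quantities to be estimated are multiplied by $\kappa c^{1/p}$. Since $p_0\neq p_1$, a choice of $\kappa$ and $c$ independent of $p$ reduces us to $C_0=C_1=1$. We assume this in all the proofs up to Corollary \ref{doob}.

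Put $\Phi(t)=t^{p_0}$ for $t\geq1$ and $\Phi(t)=t^{p_1}$ for $0\leq t<1$, the latter being $0$ if $p_1=\infty$. Thus
\begin{equation}\label{phi}
\Phi(t)\leq t^s\qquad\text{for all $t\geq0$ and all finite $s\in[p_0,p_1]$.}
\end{equation}

\begin{lemma}\label{level}
Let $y$ be a positive self-adjoint operator affiliated with $\M$ such that $\tau(\Phi(y))<\infty$. Then $y\in L_{p_0}(\M)+L_{p_1}(\M)$, and there is a projection $e\in\N$ with
$$\tau(1-e)\leq\tau(\Phi(y))\qquad\text{and}\qquad\forall n\geq0,\quad eS_n(y)e\leq2e.$$
\end{lemma}

\begin{proof}
Apply \eqref{weak} with $\lambda=1$ to $y1_{[1,\infty)}(y)\in L_{p_0}(\M)$ and to $y1_{[0,1)}(y)\in L_{p_1}(\M)$, and take the infimum of the two projections. If $p_1=\infty$, the second projection is $1$.
\end{proof}

\section{Interpolation for positive maps}\label{sec:int}

\subsection{Domination by a diagonal}

The next lemma is what replaces the commutation of $S_n(x)$ with its level sets.

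\begin{lemma}\label{diag}
Let $T$ be one of the maps $S_n$, and $(x_j)$ a finite family of positive elements in its domain. Let $(q_k)$ be a finite family of disjoint projections in $\N$ with sum $f$. If the numbers $w_{jk}>0$ satisfy $\sum_k1/w_{jk}\leq1$ for every $j$, then
$$f\,T\Big(\sum_jx_j\Big)f\leq\sum_kq_k\,T\Big(\sum_jw_{jk}x_j\Big)q_k.$$
\end{lemma}

\begin{proof}
Fix $j$ and write $b=T(x_j)\geq0$. We have
$$0\leq\sum_kw_{jk}\Big(q_k-\frac f{w_{jk}}\Big)b\Big(q_k-\frac f{w_{jk}}\Big)=\sum_kw_{jk}\,q_kbq_k-\Big(2-\sum_k\frac1{w_{jk}}\Big)fbf.$$
Hence $fT(x_j)f\leq\sum_kq_kT(w_{jk}x_j)q_k$. Now sum over $j$.
\end{proof}

This may be viewed as an elementary case of Ando's inequality for positive maps and parallel sums \cite{A}.

\subsection{The Marcinkiewicz theorem}

We measure the distance from $p$ to the endpoints by
$$\delta=\min\Big(1-\frac{p_0}p,\ \frac{p_1}p-1\Big)\in(0,1).$$

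\begin{thm}\label{main}
Keep the hypotheses and notation of Theorem \ref{known}.
\begin{enumerate}
\item For $p\in(p_0,p_1)$, $S$ has strong type $(p,p)$ with constant at most $CC_0^{1-\theta}C_1^\theta\,\delta^{-1-1/p}$.
\item Let $x\in L_s(\M)$ for some $s\in(p_0,p_1)$. There are $a\in L_{2s}(\N)^+$ and contractions $u_n\in\N$ such that $S_n(x)=au_na$ for all $n$, and
$$\forall p\in(p_0,p_1),\qquad\|a\|_{2p}^2\leq CC_0^{1-\theta}C_1^\theta\,\delta^{-1-1/p}(1+|\ln\delta|)^2\,\|x\|_p.$$
\end{enumerate}
\end{thm}

This contains Theorem \ref{known}. Indeed, $1-p_0/p=p_0(1/p_0-1/p)\geq1/\alpha$ and likewise $p_1/p-1\geq1/\alpha$, so $1/\delta\leq\alpha$. As $\alpha\geq4$, we get $\delta^{-1-1/p}\leq\alpha^2$ and $1+|\ln\delta|\leq2\ln\alpha$.

Both parts come from a single construction, used with two different weights. Given positive numbers $(d_m)_{m\in\bZ}$ with $\sum_m1/d_m\leq1$, set
$$K_p=\Big(\sum_{m\in\bZ}2^{-mp}\,\Phi(2^md_m)\Big)^{1/p}.$$

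\begin{prop}\label{max}
Let $x\in L_0(\M)^+$, and assume that $K_p$ and $\|x\|_p$ are both finite for at least one $p\in(p_0,p_1)$. Then there is $z\in L_0(\N)^+$ such that
$$\forall n\geq0,\quad S_n(x)\leq z,\qquad\text{and}\qquad\forall p\in(p_0,p_1),\quad\|z\|_p\leq16K_p\|x\|_p.$$
\end{prop}

\begin{proof}
Let $r_j=1_{(2^{j-1},2^j]}(x)$, so that $x\leq\sum_j2^jr_j\leq2x$. For $k\in\bZ$, consider the function of $x$ given by
$$y_k=\sum_{j\in\bZ}2^{j-k}d_{j-k}\,r_j.$$
Since the $r_j$ are disjoint, the change of index $m=j-k$ gives
\begin{equation}\label{count}
\sum_k2^{kp}\,\tau(\Phi(y_k))=K_p^p\sum_j2^{jp}\tau(r_j)\leq(2K_p\|x\|_p)^p.
\end{equation}
In particular Lemma \ref{level} applies to $y_k$. Call $e_k$ the projection it yields, and define
$$f_k=\bigwedge_{l\geq k}e_l,\qquad q_k=f_k-f_{k-1},\qquad z=\sum_{k\in\bZ}2^{k+1}q_k.$$
The sequence $(f_k)$ increases, so the $q_k$ are disjoint projections. Moreover
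$$\tau(q_{k+1})\leq\tau(1-f_k)\leq\sum_{l\geq k}\tau(\Phi(y_l)).$$
Together with \eqref{count}, this shows that $f_k\to1$ in measure as $k\to\infty$, and that
$$\|z\|_p^p=\sum_k2^{(k+2)p}\tau(q_{k+1})\leq\sum_l\tau(\Phi(y_l))\sum_{k\leq l}2^{(k+2)p}\leq2\,(8K_p\|x\|_p)^p.$$

It remains to see that $z$ dominates $S_n(x)$. Fix $N\geq1$ and let $x^{(N)}=\sum_{|j|\leq N}2^jr_j$. Put $q'_{-N}=f_{-N}$ and $q'_k=q_k$ for $-N<k\leq N$. These disjoint projections add up to $f_N$, and $q'_k\leq e_k$. We use Lemma \ref{diag} with $x_j=2^jr_j$ and $w_{jk}=d_{j-k}$. As $\sum_{|j|\leq N}d_{j-k}x_j\leq2^ky_k$, it gives
$$f_NS_n(x^{(N)})f_N\leq\sum_{|k|\leq N}2^k\,q'_kS_n(y_k)q'_k\leq\sum_{|k|\leq N}2^{k+1}q'_k\leq z+2^{1-N}.$$
Finally, $x\leq x^{(N)}+\eps_Ny_0$ with $\eps_N=\sup_{|j|>N}1/d_j\to0$. Therefore
$$f_NS_n(x)f_N\leq z+2^{1-N}+\eps_Nf_NS_n(y_0)f_N,$$
and taking the limit in measure as $N\to\infty$ gives $S_n(x)\leq z$.
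\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $x=x_1-x_2+i(x_3-x_4)$, using the positive and negative parts of $\operatorname{Re}x$ and $\operatorname{Im}x$. The sum $y=x_1+x_2+x_3+x_4$ satisfies $\|y\|_p\leq2\|x\|_p$. Let $z$ be given by Proposition \ref{max} applied to $y$, for weights to be chosen below. Since $0\leq S_n(x_l)\leq z$, we have $S_n(x_l)=z^{1/2}v_{n,l}z^{1/2}$ with $0\leq v_{n,l}\leq1$. Thus $S_n(x)=au_na$, where $a=(2z)^{1/2}$ and $u_n=\frac12(v_{n,1}-v_{n,2}+iv_{n,3}-iv_{n,4})$ is a contraction, and
$$\|a\|_{2p}^2\leq64K_p\|x\|_p.$$

What is left is a scalar estimate of $K_p$. We use the bound $\sum_{m\in\bZ}2^{-t|m|}\leq4/t$ for $0<t\leq1$. Suppose that
\begin{equation}\label{growth}
\forall m\in\bZ,\qquad d_m\leq A\,2^{\delta|m|/4}.
\end{equation}
Apply \eqref{phi} with $s=p(1-\delta)$ when $m\geq0$, and with $s=p(1+\delta)$ when $m<0$. Since $d_m\geq1$,
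$$2^{-mp}\Phi(2^md_m)\leq\big(2^{-\delta|m|}d_m^{1+\delta}\big)^p\leq A^{(1+\delta)p}\,2^{-\delta|m|/2},\qquad\text{so}\qquad K_p\leq A^{1+\delta}(8/\delta)^{1/p}.$$
In both choices below $A\leq C\delta^{-3}$. Then $A^\delta$ is bounded by a universal constant, and $K_p\leq CA\,\delta^{-1/p}$.

For (1), take $d_m=16\,\delta^{-1}2^{\delta|m|/4}$. Then $\sum_m1/d_m\leq1$, and \eqref{growth} holds with $A=16/\delta$.

For (2), take $d_m=c\,(|m|+2)\ln^2(|m|+2)$, where the universal constant $c$ makes $\sum_m1/d_m=1$. These weights do not involve $p$, hence neither do $a$ and $u_n$. With $t=\delta(|m|+2)$, we have $\ln(|m|+2)\leq t+|\ln\delta|$, so
$$d_m\leq c\,\delta^{-1}(1+|\ln\delta|)^2\,t(1+t)^2.$$
As $t(1+t)^2\leq C2^{t/4}$, we get \eqref{growth} with $A=C\delta^{-1}(1+|\ln\delta|)^2$.
\end{proof}

\begin{rk}
Weak type was only needed on positive elements, and the index set of $S$ played no role. The assumption $p_0\geq1$ only entered numerical bounds: Theorem \ref{main} holds for $0<p_0<1$ with the same proof, $C$ now depending on $p_0$.
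\end{rk}

\begin{rk}
The proof does use the linearity of $S_n$, and weak type on operators that are not projections, both of which are hypotheses of Theorem \ref{known}. The extensions to sublinear maps of restricted weak type in \cite{D} and \cite[Remark 3.8]{CR} are not reproved here.
\end{rk}

When $p_1=\infty$ we have $\delta=1-p_0/p$, so the constants stay bounded as $p\to\infty$. We thus recover Junge's Doob inequality \cite{J} in the form given in \cite{CR}.

\begin{cor}\label{doob}
Let $(\E_n)_{n\geq0}$ be the trace preserving conditional expectations associated with an increasing filtration of $\M$. Let $1<s\leq\infty$ and $x\in(L_1(\M)\cap L_s(\M))^+$. There is $z\geq0$ such that $\E_n(x)\leq z$ for all $n$, and
$$\forall p\in(1,s],\qquad\|z\|_p\leq C\big(p'(1+\ln p')\big)^2\|x\|_p,\qquad\text{where }\frac1p+\frac1{p'}=1.$$
\end{cor}

\begin{proof}
The $\E_n$ are contractions of $\M$. By Cuculescu's theorem \cite{Cuc}, they satisfy \eqref{weak} on $L_1(\M)^+$ with constant $1$. Take $z=a^2$ in Theorem \ref{main} (2), where $\delta=1/p'$. If $s=\infty$, the case $p=\infty$ follows by letting $p\to\infty$.
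\end{proof}

\subsection{Optimality of the exponent}

We adapt to a general endpoint the example and the averaging idea of \cite[Section 3.4]{CR}.

\begin{prop}\label{opt}
Let $1\leq p_0<p<p_1\leq\infty$, let $s\in\{p_0,p_1\}$ be finite, and suppose that $N=\lfloor s/|p-s|\rfloor\geq1$. There is a sequence $S$ of positive linear maps whose weak type $(p_0,p_0)$ and $(p_1,p_1)$ constants are bounded in terms of $p_0$ and $p_1$ only, and whose strong type $(p,p)$ constant is at least $\frac12N^{1+1/p}$.
\end{prop}

Since $N\sim1/\delta$ as $p\to s$, the order of growth in Theorem \ref{main} (1) is optimal at each finite endpoint.

\begin{proof}
Let $J=\{1,\dots,N\}$ if $s=p_0$, and $J=\{-N,\dots,-1\}$ if $s=p_1$. Take $H=\bigoplus_{k\in J}H_k$ with $\dim H_k=2^{N+k}$, and $\N=B(H)$ with $\tau=2^{-N}\operatorname{Tr}$. The projection $q_k$ onto $H_k$ has trace $2^k$. Let $(\xi_n)$ be a dense sequence in
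$$X=\{\xi\in H\;:\;\|q_k\xi\|^2=2^{-k/s}\text{ for all }k\in J\}.$$
On $\M=\bC$, define $S_n(t)=t\,\langle\,\cdot\,,\xi_n\rangle\xi_n$.

For $t>0$, the projection $e=\sum_{2^k>t/2}q_k$ satisfies $\tau(1-e)\leq t$. We have $2^{-k/s}\leq2^{-k/p_i}$ for $k\in J$ and $i=0,1$. So for finite $p_i$,
$$\|eS_n(1)e\|=\|e\xi_n\|^2\leq(1-2^{-1/p_i})^{-1}(2/t)^{1/p_i},$$
which is weak type $(p_i,p_i)$. If $p_1=\infty$, then $s=p_0$ and $\|S_n(1)\|\leq\sum_{k\geq1}2^{-k/p_0}$.

Suppose now that $S_n(1)\leq z$ for all $n$. Then $|\langle\eta,\xi\rangle|^2\leq\langle z\eta,\eta\rangle$ for all $\xi\in X$ and $\eta\in H$. The set $X$ is invariant under the unitaries that commute with all the $q_k$. Averaging $z$ over this group does not increase $\|z\|_p$, so we may assume that $z=\sum_k2^{-k/s}w_kq_k$ with $w_k>0$. Choosing $\eta=z^{-1}\xi$ gives $\sum_k1/w_k\leq1$, hence $\sum_kw_k^p\geq N^{p+1}$ by convexity. As $|k(1-p/s)|\leq1$ on $J$, we conclude that
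$$\|z\|_p^p=\sum_{k\in J}2^{k(1-p/s)}w_k^p\geq\tfrac12N^{p+1}.$$
\end{proof}

\begin{rk}
For $(p_0,p_1)=(1,\infty)$, it is proved in \cite{CR} that the constant for a maximal function independent of $p$ must grow strictly faster than $\alpha^2$ as $p\to1$. Theorem \ref{main} (2) shows that this lower bound, stated for general endpoints in \cite[Remark 3.10]{CR}, is specific to the endpoint $1$.
\end{rk}

\end{document}
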